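\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}
\title{Optimal Probabilistic Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cost of probabilistic $(\eps,\delta)$-spectral sparsification of unweighted graphs in the general graph model. For all $0<\eps\le1/2$ and $0<\delta\le1$, the optimal number of queries and the optimal running time are both
\[
\Theta\Big(\min\Big\{n^2,\ \frac{n}{\eps^2}+\frac{n\log(2+n\eps\delta)}{\eps\delta}\Big\}\Big).
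\]
The previous bounds were $\Ot(n/\eps^2\delta)$ and $\Omega(n/\eps^2+n/\delta)$. Our algorithm samples edges once and then uses a second sample to repair the degrees. The same method gives
\begin{itemize}
\item a spectral sparsifier with $O(n/\eps^2)$ edges in time $\Ot(m)$ for every $\eps$ and polynomially bounded weights, improving on $\Ot(m/\eps^3)$;
\item a probabilistic $(\eps,\delta)$-spectral sparsifier with $O(n/\eps^2)$ edges in time $\Ot(n/\eps^2+n/\eps\delta)$;
\item a minimum s-t cut with additive error $\eps n$ in time $n^{1+o(1)}/\eps^2$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

Sparsification is the usual first step in solving a cut problem on a dense graph. If only multiplicative error is allowed, this step has to read most of the input, because a single unseen edge may be a bridge. A small additive error removes this obstacle. We ask exactly how much of the graph must then be read.

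\subsection{Previous results on sublinear time sparsification}

Lee \cite{Lee} introduced probabilistic $(\eps,\delta)$-spectral sparsifiers. Such a sparsifier is a random weighted graph $H$ whose Laplacian satisfies $L_H\succeq(1-\eps)L_G$ and, for each fixed $x$ with probability close to $1$, satisfies $x^TL_Hx\le(1+\eps)x^TL_Gx+\delta\|x\|_2^2$. For unweighted $G$ and $\delta\le1/\log n$, he constructed one with $O(n\log n/\eps^2)$ edges in time $\Ot(n/\eps^2\delta)$. He also gave a lower bound of $\Omega(n/\eps^2+n/\delta)$ queries.

Agarwal, Khanna, Li and Patil \cite{AKLP} made the upper bound hold for all cuts at once and for all $\delta\le1$, and treated weighted graphs. Their running time is again $\Ot(n/\eps^2\delta)$, which is the best earlier bound we know of. Jin, Karmarkar, Musco, Sidford and Singh \cite{JKMSS} approximate the normalized adjacency matrix to within $\eps$ using $O(n\log n/\eps^2)$ queries. Their error scales with the degrees, so it does not control sparse cuts in dense graphs.

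\subsection{Sparsification}

Cut sparsifiers are due to Bencz\'ur and Karger \cite{BK}, and spectral sparsifiers to Spielman and Teng \cite{ST}. A graph $H$ is an $\eps$-spectral sparsifier of $G$ if $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. Sampling by effective resistances \cite{SS} gives $O(n\log n/\eps^2)$ edges in time $\Ot(m)$. Batson, Spielman and Srivastava \cite{BSS} showed that $O(n/\eps^2)$ edges suffice. This size has been reached in time $\Ot(m/\eps^{O(1)})$ by Lee and Sun \cite{LS}, in time $\Ot(m/\eps^{3.5})$ by Jambulapati, Reis and Tian \cite{JRT}, and in time $\Ot(m/\eps^3)$ by Vaughn \cite{V}. Running the last algorithm after \cite{SS} takes time $\Ot(m+n/\eps^5)$.

\subsection{Our contribution}

We produce a graph $H$ with the stronger guarantee
\begin{equation}\label{eq:goal}
(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G+\delta I,
\end{equation}
in which both bounds hold for all vectors at once. Put
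\[
Q(n,\eps,\delta)=\min\Big\{n^2,\ \frac{n}{\eps^2}+\frac{n\ln(2+n\eps\delta)}{\eps\delta}\Big\}.
\]
\begin{itemize}
\item For all $\eps,\delta\in(0,1]$, we achieve (\ref{eq:goal}) with probability $0.99$ in time $O(Q)$ (Theorem \ref{thm:main}).
\item For $\eps\le1/2$, every algorithm needs $\Omega(Q)$ queries, even under Lee's weaker definition restricted to cuts (Theorem \ref{thm:lower}). So neither earlier bound was tight, and the logarithm is needed in the second term but not in the first.
\item For any graph with polynomially bounded weights, we find an $\eps$-spectral sparsifier with $O(n/\eps^2)$ edges in time $\Ot(m)$ (Theorem \ref{thm:linear}). To our knowledge, all earlier constructions of this size lose a power of $1/\eps$. It follows that (\ref{eq:goal}) can be achieved with $O(n/\eps^2)$ edges in time $\Ot(Q)$.
\end{itemize}
We do not determine the complexity for $\delta>1$, which lies outside the range of \cite{Lee,AKLP}.

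Several ingredients come from earlier work. Adding an expander to absorb the additive error is from \cite{Lee}, and we use it in the form of \cite{AKLP}. Measuring error against $L_G+\lambda I$ is the viewpoint of ridge leverage scores \cite{AM,KLMMS}. Degrees are patched after sampling in \cite{CKP} and preserved exactly in \cite{Chu,JRT}. Our hard instances use the switching gadget of \cite{Lee}. The main new ingredient is Theorem \ref{thm:sample}, which shows that repairing the degrees with a second sample removes the logarithm from most of the sampling error.

\subsection{Definitions}

Graphs are undirected and simple, with $n$ vertices and $m$ edges. We write $w_e$ for edge weights, $d_v$ for weighted degrees, and $d_e=\min(d_u,d_v)$ for an edge $e=uv$. The weight of the edges leaving $U$ is $\Cut_G(U)$. The notation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $\Ot$ hides powers of $\log n$. High probability means $1-n^{-c}$ for any fixed $c$. Arithmetic operations and draws from standard distributions take unit time.

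\begin{defn}[General graph model]
The vertex set is known. A degree query returns the degree of a given vertex. A neighbor query returns the $i$-th entry in the adjacency list of a given vertex.
\end{defn}

\section{Probabilistic Spectral Sparsification}

If we sample about $q$ edges per vertex, some degree is typically wrong by a factor $1\pm\sqrt{\log n/q}$. This forces plain sampling to take $q$ of order $\log n/\eps^2$. We will cancel the degree errors and bound what remains. To do so, we split a vector into its average over neighborhoods and a remainder. Only the averaged part pays a logarithm, and its leverage is small.

We use the following known inequalities.

\begin{thm}\label{thm:tools}
Let $X=\sum_iX_i$, where the $X_i$ are independent centered symmetric matrices of order at most $n$, with $\|X_i\|\le R$ and $\|\sum_i\E X_i^2\|\le\sigma^2$. Let $0<\beta\le1/2$.
\begin{enumerate}
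\item[(a)] \cite[Thm.~6.1.1]{Tropp} With probability at least $1-\beta$, we have $\|X\|\lesssim\sigma\sqrt{\ln(n/\beta)}+R\ln(n/\beta)$.
\item[(b)] \cite{Minsker}, \cite[Cor.~7.3.2]{Tropp} If $\tr\sum_i\E X_i^2\le k\sigma^2$, then $\E\|X\|\lesssim\sigma\sqrt{\ln(2+k)}+R\ln(2+k)$.
\item[(c)] (Talagrand's inequality \cite{KR}) If $\sum_i\E(x^TX_ix)^2\le\sigma_0^2$ for all unit $x$, then with probability at least $1-\beta$, we have $\|X\|\lesssim\E\|X\|+\sigma_0\sqrt{\ln(1/\beta)}+R\ln(1/\beta)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{BvH}}]\label{thm:bvh}
If $X$ is a symmetric $n\times n$ matrix whose entries $X_{uv}\sim N(0,a_{uv}^2)$, $u\ge v$, are independent, then
\[
\E\|X\|\lesssim\max_u\Big(\sum_va_{uv}^2\Big)^{1/2}+\max_{u,v}|a_{uv}|\sqrt{\ln n}.
\]
\end{thm}

Fix a weighted graph without isolated vertices, with Laplacian $L$. Fix $\lambda\ge0$ and let $K=L+\lambda I$. Let $P_{uv}=w_{uv}/d_u$ be the random walk matrix, and let
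\[
r=\sum_{u,v}P_{uv}^2\le n.
\]
For $x\in\R^V$, write $y=Px$, $z=x-y$ and $(Tx)_v=\sqrt{d_v}\,z_v$. For an edge $e=uv$ and a vertex $v$, define the quadratic forms
\begin{gather*}
L_e(x)=(x_u-x_v)^2,\qquad Y_e(x)=(y_u-y_v)^2,\qquad \Gamma_v=\sum_{e\ni v}w_eY_e,\\
S_v(x)=\sum_tP_{vt}(x_t-y_v)^2,\qquad Z_v(x)=\sum_tw_{vt}z_t^2.
\end{gather*}
These are all well defined on $\R^V/\ker K$. We identify a form with its matrix in a $K$-orthonormal basis of this space, and take norms, traces and products in that basis. Thus $K$ is the identity and $\|F\|=\sup_x|F(x)|/K(x)$. Finally, put
\[
\tau_e=\|Y_e\|+\|S_u\|+\|S_v\|.
\]

\begin{lem}\label{lem:split}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_{e\ni v}w_eL_e(x)=d_v(z_v^2+S_v(x))$. Hence $\|Tx\|_2^2\le2K(x)$ and $\sum_vd_vS_v\preceq2K$.
\item[(ii)] $\sum_ew_eY_e\preceq K$ and $\sum_ew_e\|Y_e\|=\sum_ew_e\tr Y_e\le r$.
\item[(iii)] $d_vS_v\preceq2Z_v+2\Gamma_v$. Moreover $\|Z_v\|\le2\max_tP_{tv}$ and $\sum_v\tr Z_v^2\le4r$.
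\item[(iv)] $(z_u-z_v)^2\le4K(x)/d_e$ and $\|L_e\|\le8/d_e+2\tau_e$.
\item[(v)] If $\lambda>0$ and all weights are at most $1$, then $\tau_e\le6/(\lambda d_e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a random neighbor $t$ of $v$, the value $x_t$ has mean $y_v$ and variance $S_v(x)$. This gives the identity. Summing it over $v$ gives $2L(x)$ on the left.

(ii) Take an eigenbasis of $P$ that is orthonormal for the inner product weighted by degrees. Let $\nu_i\in[-1,1]$ be the eigenvalues and $c_i$ the coordinates of $x$. Then
\[
L(x)=\sum_i(1-\nu_i)c_i^2,\qquad\sum_ew_eY_e(x)=L(Px)=\sum_i\nu_i^2(1-\nu_i)c_i^2.
\]
So the second form is at most $L$, and its trace relative to $L$ is at most $\sum_i\nu_i^2=\sum_{u,v}P_{uv}P_{vu}\le r$. Replacing $L$ by $K$ cannot increase this trace. Also, $Y_e$ has rank at most one, so $\|Y_e\|=\tr Y_e$.

(iii) The first claim follows from $x_t-y_v=z_t+(y_t-y_v)$. The others follow from $Z_v(x)=\sum_tP_{tv}(Tx)_t^2$ and (i).

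(iv) We have $(z_u-z_v)^2\le2\|Tx\|_2^2/d_e$ and $L_e(x)\le2(z_u-z_v)^2+2Y_e(x)$.

(v) We have $y_v^2+S_v(x)=\sum_tP_{vt}x_t^2\le\|x\|_2^2/d_v\le K(x)/(\lambda d_v)$. So $\|S_v\|\le1/(\lambda d_v)$ and $\|Y_e\|\le4/(\lambda d_e)$.
\end{proof}

Our sampling procedure takes a positive number $b_e$ for each edge.

\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
$H=\mathbf{SampleAndRepair}(G,b)$\\
\hline\hline
1. Let $p_e=\min(1,w_e/b_e)$. Independently, let each $w'_e$ and each $w''_e$ equal $w_e/p_e$ with probability $p_e$, and $0$ otherwise.\\
\hline
2. Let $\theta_v=d_v^{-1}\sum_{e\ni v}w'_e-1$ and $\gamma=\max_v|\theta_v|$.\\
\hline
3. Give $e=uv$ the weight $\big(w'_e+(2\gamma-\theta_u-\theta_v)w''_e\big)/(1+2\gamma)$ in $H$.\\
\hline
\end{tabular}
\end{center}

The weights of $H$ are nonnegative, and only sampled edges receive a nonzero weight.

\begin{thm}\label{thm:sample}
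Let $0<\eps\le1$, $0<\beta\le1/2$, $\ell\ge\ln((2+r)/\beta)$ and $\Lambda\ge\max\{\ell,\ln(n/\beta)\}$. Put $\rho=\eps^2/\ell$. Suppose that
\[
q\ge\max\{\eps^{-2},\ \Lambda/\eps,\ \Lambda^3/\ell^2\},\qquad\text{and}\qquad b_e\le d_e/q,\quad b_e\tau_e\le\rho\quad\text{for all }e.
\]
Then, with probability at least $1-\beta$, the output of $\mathbf{SampleAndRepair}(G,b)$ satisfies $|L_H(x)-L(x)|\lesssim\eps K(x)$ for all $x$.
\end{thm}

\begin{proof}
Let $\xi_e=w'_e-w_e$ and $\xi'_e=w''_e-w_e$. These are independent and centered, and
\[
|\xi_e|\le b_e,\qquad\E\xi_e^2\le w_eb_e,\qquad|\xi_e|\le\xi_e+2w_e.
\]
Also $\xi_e=0$ unless $w_e<b_e$. Since $d_v\theta_v=\sum_{e\ni v}\xi_e$, we have
\begin{equation}\label{eq:abs}
\sum_{e\ni v}|\xi_e|\le(2+\gamma)d_v.
\end{equation}
Each $\theta_v$ has variance at most $1/q$ and is a sum of independent terms bounded by $1/q$. As $q\ge\Lambda$, Bernstein's inequality and a union bound give $\E\gamma\lesssim1$, and $\gamma\lesssim\sqrt{\Lambda/q}$ with probability at least $1-\beta/3$.

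Let $c_e=2\gamma-\theta_u-\theta_v\in[0,4\gamma]$. The definition of $H$ gives
\[
(1+2\gamma)(L_H-L)=F+\sum_ec_e\xi'_eL_e,\qquad F=\sum_e\xi_eL_e-\sum_v\theta_v\sum_{e\ni v}w_eL_e.
\]
By Lemma \ref{lem:split}(i), $F=\sum_e\xi_ef_e$, where $f_e=L_e-z_u^2-z_v^2-S_u-S_v$. When we expand $x_u-x_v=(z_u-z_v)+(y_u-y_v)$, the terms $z_u^2$ and $z_v^2$ cancel:
\begin{equation}\label{eq:fe}
f_e=(Y_e-S_u-S_v)-2z_uz_v+2(z_u-z_v)(y_u-y_v).
\end{equation}
This cancellation is the purpose of the repair. Steps 1--3 treat the three terms of (\ref{eq:fe}) and show that $\E\|F\|\lesssim\eps$. We will use the standard symmetrization inequality
\begin{equation}\label{eq:sym}
\E\Big\|\sum_e\xi_eB_e\Big\|\le\sqrt{2\pi}\;\E\Big\|\sum_eg_e\xi_eB_e\Big\|,
\end{equation}
where the $B_e$ are fixed matrices and the $g_e$ are independent standard Gaussians.

\emph{Step 1: the first term.} The summands of $\sum_e\xi_eY_e$ have norm at most $\rho$. Their total variance is at most $\rho\sum_ew_eY_e$, which has norm at most $\rho$ and trace at most $\rho r$. Theorem \ref{thm:tools}(b) gives
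\begin{equation}\label{eq:Y}
\E\Big\|\sum_e\xi_eY_e\Big\|\lesssim\sqrt{\rho\ell}+\rho\ell\lesssim\eps.
\end{equation}
The summands of $\sum_e\xi_e(S_u+S_v)$ also have norm at most $\rho$. Their total variance is at most $\mathcal V=2\sum_vh_vS_v^2$, where $h_v=\sum_{e\ni v}w_eb_e$. We have $h_v\le d_v^2/q$ and $h_v\|S_v\|\le\rho d_v$, so $\mathcal V\preceq4\rho K$. By Lemma \ref{lem:split}(iii),
\[
d_v^2\tr S_v^2\le2d_v\tr(S_vZ_v)+2d_v\tr(S_v\Gamma_v)\le\tfrac12d_v^2\tr S_v^2+2\tr Z_v^2+2d_v\|S_v\|\tr\Gamma_v.
\]
Therefore $h_v\tr S_v^2\le(4/q)\tr Z_v^2+4\rho\tr\Gamma_v$. Since $1/q\le\rho\ell$, this gives
\[
\tr\mathcal V\le32r/q+16\rho r\le48\rho\ell r.
\]
As $\ln(2+12\ell r)\lesssim\ell$, Theorem \ref{thm:tools}(b) gives $\E\|\sum_e\xi_e(S_u+S_v)\|\lesssim\eps$.

\emph{Step 2: the second term.} Let $X$ be the symmetric matrix with $X_{uv}=\xi_{uv}/\sqrt{d_ud_v}$ on edges and zeros elsewhere. Then $2\sum_e\xi_ez_uz_v=(Tx)^TX(Tx)$, so this form has norm at most $2\|X\|$. The entries of $X$ are at most $1/q$ in absolute value. By (\ref{eq:abs}), each row has squared length at most $(2+\gamma)/q$. Apply (\ref{eq:sym}), and then Theorem \ref{thm:bvh} conditionally on $\xi$. This gives
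\[
\E\|X\|\lesssim1/\sqrt q+\sqrt{\ln n}/q\lesssim\eps.
\]

\emph{Step 3: the third term.} Orient the edges arbitrarily. For $e=(u,v)$, let $a_e$ be the coordinate vector of the functional $x\mapsto y_u-y_v$, so that $Y_e=a_ea_e^T$. It suffices to bound $\sum_{e=(u,v)}\xi_ez_u(y_u-y_v)$, since the other half of the term is the same sum for the reversed orientation. This form equals $\langle Tx,Mx\rangle$, where row $u$ of $M$ is $d_u^{-1/2}\sum_{e=(u,v)}\xi_ea_e^T$. So its norm is at most $\sqrt2\|M\|$.

Apply (\ref{eq:sym}) to $M$ and condition on $\xi$. The rows become independent Gaussian vectors with covariances $\Sigma_u=d_u^{-1}\sum_{e=(u,v)}\xi_e^2Y_e$. Let $W=\sum_e|\xi_e|Y_e$. By (\ref{eq:abs}) and the hypotheses on $b_e$,
\[
\tr\Sigma_u\le(2+\gamma)\rho,\qquad\sum_u\Sigma_u\preceq W/q.
\]
We have $W\preceq2K+\sum_e\xi_eY_e$, so $\E\|W\|\lesssim1$ by (\ref{eq:Y}). Also $\E\tr W\le2r$. Now use Lemma \ref{lem:rows} of the Appendix, the bound $1/(q\rho)\le\ell$, and the Cauchy--Schwarz and Jensen inequalities:
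\[
\E\|M\|\lesssim\E\sqrt{\|W\|/q+(2+\gamma)\rho\ln(1+\ell\tr W)}\lesssim\frac1{\sqrt q}+\sqrt{\rho\ln(1+2\ell r)}\lesssim\eps.
\]

\emph{Step 4: concentration of $F$.} Let $K(x)=1$. By (\ref{eq:fe}) and Lemma \ref{lem:split}, $|f_e(x)|\le6/d_e+2\tau_e$. Hence $\|\xi_ef_e\|\le6/q+2\rho$. To bound $\sum_e\E\xi_e^2f_e(x)^2$, we sum over the edges with $w_e<b_e$ and treat the terms of (\ref{eq:fe}) separately:
\begin{gather*}
\sum_ew_eb_e(Y_e+S_u+S_v)(x)^2\le3\rho,\qquad\sum_ew_eb_ez_u^2z_v^2\le q^{-2}\|Tx\|_2^4\le4q^{-2},\\
\sum_ew_eb_e(z_u-z_v)^2Y_e(x)\le2\rho\|Tx\|_2^2\le4\rho.
\end{gather*}
By Theorem \ref{thm:tools}(c), with probability at least $1-\beta/3$,
\[
\|F\|\lesssim\eps+\sqrt{(\rho+q^{-2})\ell}+(\rho+q^{-1})\ell\lesssim\eps.
\]

\emph{Step 5: the second sample.} Condition on $\xi$. By Lemma \ref{lem:split}(iv), $b_e\|L_e\|\le\kappa$, where $\kappa=8/q+2\rho$. So the summands $c_e\xi'_eL_e$ have norm at most $4\gamma\kappa$ and total variance at most $16\gamma^2\kappa K$. By Theorem \ref{thm:tools}(a), with probability at least $1-\beta/3$ their sum has norm $\lesssim\gamma(\sqrt{\kappa\Lambda}+\kappa\Lambda)$. When $\gamma\lesssim\sqrt{\Lambda/q}$, this is at most a constant times
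\[
\frac\Lambda q+\eps\sqrt{\frac{\Lambda^2}{q\ell}}+\eps^2\sqrt{\frac{\Lambda^3}{q\ell^2}}\le3\eps.
\]
A union bound over the three failure events finishes the proof.
\end{proof}

By Lemma \ref{lem:split}(v), when $\lambda=\delta/\eps$ we can choose $b_e$ from the degrees alone. We first remove vertices of small degree, which makes $r$ small. We also use a weighted graph $\mathcal X$ on $V$ with $O(n)$ edges and
\[
\Pi\preceq L_{\mathcal X}\preceq O(1)\,\Pi,
\]
where $\Pi$ is the projection orthogonal to the constant vectors. To build $\mathcal X$ in time $O(n)$, take a Gabber--Galil expander \cite{GG} with between $n$ and $4n$ vertices, merge its vertices into $n$ groups of size at most $4$, and scale the weights. Below, $C$ is the implied constant in Theorem \ref{thm:sample}.

\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
$H=\mathbf{CoreSparsify}(G,\eps,\delta,\beta)$\\
\hline\hline
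1. Let $\ell=\ln((2+n\eps\delta)/\beta)$ and $q=6(\eps^{-2}+\ell/\eps\delta)$. Query all degrees.\\
\hline
2. While some vertex has at most $q$ remaining edges, read its list, move these edges to a set $E_0$, and delete the vertex. Let $G'$ be the remaining graph.\\
\hline
3. Let $H'=\mathbf{SampleAndRepair}(G',b)$ with $b_e=d_e/q$, where degrees are taken in $G'$.\\
\hline
4. Output $H=H'+E_0+C\delta\mathcal X$.\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Let $G$ be unweighted, $0<\eps,\delta\le1$ and $0<\beta\le1/2$. In the general graph model, we can compute a weighted graph $H$ that satisfies (\ref{eq:goal}) with probability at least $1-\beta$, in time
\[
O\Big(\min\Big\{n+m,\ \frac n{\eps^2}+\frac n{\eps\delta}\ln\frac{2+n\eps\delta}\beta\Big\}\Big).
\]
The same bound holds for the number of queries and the number of edges of $H$.
\end{thm}

\begin{proof}
We analyze $\mathbf{CoreSparsify}$, and at the end divide $\eps,\delta,\beta$ by a constant.

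All degrees of $G'$ exceed $q$, so $r=\sum_v1/d_v\le n/q\le n\eps\delta$. Take $\lambda=\delta/\eps$ and $\Lambda=\ell+\ln(1/\eps\delta)$, so that $\Lambda\ge\ln(n/\beta)$. Lemma \ref{lem:split}(v) gives $b_e\tau_e\le6\eps/(\delta q)\le\eps^2/\ell$. Moreover,
\[
\frac\Lambda\eps\le\frac\ell\eps+\frac1{\eps^2}+\frac1{\eps\delta}\le q,\qquad\frac{\Lambda^3}{\ell^2}\le\ell\Big(1+\ln\frac1{\eps\delta}\Big)^3\le\frac{4\ell}{\eps\delta}\le q.
\]
By Theorem \ref{thm:sample}, with probability at least $1-\beta$,
\[
\pm(L_{H'}-L_{G'})\preceq C(\eps L_{G'}+\delta I).
\]
Laplacian forms do not change when a constant is added to $x$, so we may replace $I$ by $\Pi$. Adding $E_0$ and $C\delta\mathcal X$ then gives
\[
(1-C\eps)L_G\preceq L_H\preceq(1+C\eps)L_G+O(\delta)I.
\]

It remains to bound the time. We have $|E_0|\le nq$. Every list entry read in step 2 is an edge of $E_0$, and each edge is read at most twice. So step 2 takes time $O(n+|E_0|)$, and it also yields the degrees $d_v$ of $G'$.

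Assign each edge of $G'$ to its endpoint of smaller degree, breaking ties by index. To draw one sample, each vertex $v$ of $G'$ marks every position of its original list independently with probability $q/d_v$. It finds the marked positions by geometric jumps, queries them, and keeps the edges of $G'$ assigned to it. Each edge is then kept independently with probability $q/d_e$, as required. The expected number of marks at $v$ is
\[
q\deg_G(v)/d_v\le q+\deg_G(v)-d_v.
\]
So the two samples make at most $2(nq+|E_0|)\le4nq$ marks in expectation. We abort if there are more than $8nq$. By Chernoff's bound, this has probability at most $e^{-nq}\le\beta$. The remaining work is linear in $n$ and the number of marks. Each list entry is read at most twice, so the time is also $O(n+m)$.
\end{proof}

The result extends to weighted graphs in the sorted list model used in \cite{JKMSS}.

\begin{cor}
Suppose that the weights lie in $(0,1]$, that adjacency lists are sorted by decreasing weight, and that queries also return edge weights and weighted degrees. Then (\ref{eq:goal}) can be achieved with high probability in time $O(n/\eps^2+n\log n/\eps\delta)$.
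\end{cor}

\begin{proof}
Skip step 2 and take $\ell=\Lambda=\ln((2+n)/\beta)$ with $\beta=n^{-c}$. This is allowed because $r\le n$, and the error analysis is unchanged. Let $w_1\ge w_2\ge\cdots$ be the weights at $v$. Query the positions $2^j$. Mark each position $i\in[2^j,2^{j+1})$ with probability $\min(1,qw_{2^j}/d_v)$. After querying a marked position, discard it with the probability that leaves $\min(1,qw_i/d_v)$ overall. Since $\sum_j2^jw_{2^j}\le2d_v$, the expected cost at $v$ is $O(q+\log n)=O(q)$. We abort as before if the total cost is too large.
\end{proof}

\section{Applications}

\subsection{Linear-Size Sparsifiers}

When the whole graph is available, we can take $\lambda=0$ and estimate the numbers $\tau_e$. We need two known results, both of which hold with high probability for polynomially bounded weights.
\begin{itemize}
\item In time $\Ot(m)$ one can construct a symmetric linear operator $\mathcal S$ with $\frac12L^+\preceq\mathcal S\preceq2L^+$ that can be applied in time $\Ot(m)$ \cite{KS}.
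\item An $\eps$-spectral sparsifier with $O(n/\eps^2)$ edges can be found in time $\Ot(m\,\eps^{-O(1)})$ \cite{LS,JRT,V}.
\end{itemize}

\begin{thm}\label{thm:linear}
Let $G$ have weights in $[1,n^{O(1)}]$, and let $0<\eps<1$. With high probability, we can find an $\eps$-spectral sparsifier of $G$ with $O(n/\eps^2)$ edges in time $\Ot(n+m)$. The time bound does not depend on $\eps$.
\end{thm}

\begin{proof}
If $\eps>1/\ln n$, the second result above already takes time $\Ot(m)$. So assume $\eps\le1/\ln n$, and let $k=\lceil\ln n\rceil$.

While some edge $e$ has an endpoint $u$ with $w_e>d_u/k$ in the current graph, move $e$ to a set $E_0$ and charge it to $u$. This takes time $\Ot(m)$ with sorted lists. Each charge multiplies $d_u$ by at most $1-1/k$, so a vertex is charged $O(k\log n)$ times. Hence $|E_0|=O(n\log^2n)=O(n/\eps^2)$. We keep $E_0$ and sparsify the remaining graph. In that graph all $P_{uv}\le1/k$, so $r\le n/k$.

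Take $\lambda=0$. We estimate $\|Y_e\|$ by the random projection method of \cite{SS}. Let
\[
x=\mathcal S\sum_{e=uv}g_e\sqrt{w_e}\,(\mathbf 1_u-\mathbf 1_v),
\]
where the $g_e$ are independent standard Gaussians. The covariance $\mathcal SL\mathcal S$ of $x$ lies between $\frac14L^+$ and $4L^+$. So $(Px)_u-(Px)_v$ is a centered Gaussian with variance between $\frac14\|Y_e\|$ and $4\|Y_e\|$. Average $8Y_e(x)$ over $O(\log n)$ independent copies of $x$. In time $\Ot(m)$, this gives numbers $\eta_e$ such that, with high probability, $\|Y_e\|\le\eta_e\le64\|Y_e\|$ for all $e$. Put
\[
s_v=\frac1{d_v}\Big(\frac4k+2\sum_{e\ni v}w_e\eta_e\Big),\qquad\tilde\tau_e=\eta_e+s_u+s_v.
\]
Lemma \ref{lem:split}(iii) gives $\tilde\tau_e\ge\tau_e$. Lemma \ref{lem:split}(ii) gives
\[
\sum_ew_e\tilde\tau_e\le\frac{4n}k+5\sum_ew_e\eta_e=O(n/k).
\]

Apply Theorem \ref{thm:sample} with $\beta=n^{-c}$, $\ell=\Lambda=\ln((2+n)/\beta)$, $q=\eps^{-2}+\Lambda/\eps=O(\eps^{-2})$ and $1/b_e=q/d_e+\tilde\tau_e/\rho$. The error is $O(\eps)L$. Since $\sum_ew_e/d_e\le n$, the expected size of each sample is at most
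\[
\sum_e\frac{w_e}{b_e}\le qn+\frac\ell{\eps^2}\,O(n/k)=O(n/\eps^2).
\]
By Chernoff's bound, this size bound holds with high probability. Finally, divide $\eps$ by a constant.
\end{proof}

\begin{cor}
For unweighted $G$ and $0<\eps,\delta\le1$, a graph with $O(n/\eps^2)$ edges satisfying (\ref{eq:goal}) can be found with high probability in time $\Ot(Q(n,\eps,\delta))$.
\end{cor}

\begin{proof}
If $\delta<1/n$, read $G$ and apply Theorem \ref{thm:linear}. Otherwise, compute $H$ by Theorem \ref{thm:main} and raise each nonzero weight to at least $\delta/n$. This adds at most $2\delta I$ to $L_H$. The weights now lie between $n^{-2}$ and $O(n)$, so Theorem \ref{thm:linear} applies to $H$ after scaling. Divide $\eps$ and $\delta$ by a constant.
\end{proof}

\subsection{Sparsest Cut and Well-Connected Graphs}

A lower bound on connectivity turns the additive error into a multiplicative one.

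\begin{cor}
Let $G$ be unweighted, and suppose we are given $\phi>0$ with $\Cut_G(U)\ge\phi|U|$ whenever $|U|\le n/2$. With high probability, in time
\[
O\Big(\frac n{\eps^2}+\frac{n\log n}\eps+\frac{n\log n}{\eps^2\phi}\Big)
\]
we can find a graph that preserves every cut to within a factor $1\pm2\eps$. If the second eigenvalue of $L_G$ is at least $\phi$, the same algorithm gives a $2\eps$-spectral sparsifier.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $\delta=\min(1,\eps\phi)$. In the first case, $\delta|U|\le\eps\Cut_G(U)$ on the smaller side of every cut. In the second case, $\delta\Pi\preceq\eps L_G$.
\end{proof}

Any algorithm for sparsest cut or balanced separator can be run on this graph, at the cost of a factor $1+O(\eps)$ in its approximation ratio.

\subsection{Minimum s-t Cut Problem}

For additive error $\eps n$, Lee \cite{Lee} obtained time $n^{1+o(1)}/\eps^4$. Combining \cite{AKLP} with the maximum flow algorithm of \cite{CKL} gives $n^{1+o(1)}/\eps^3$. The latter algorithm finds an exact minimum s-t cut in time $m^{1+o(1)}$ for polynomially bounded integer capacities.

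\begin{cor}
In an unweighted graph, an s-t cut of value at most $OPT+\eps n$ can be found with high probability in time $n^{1+o(1)}/\eps^2$.
\end{cor}

\begin{proof}
If $\eps<n^{-1/2}$, run \cite{CKL} on $G$. Otherwise, apply Theorem \ref{thm:main} with $\delta=\eps$, round the weights up to multiples of $\eps/n$, and run \cite{CKL} on the result. The cut found has value at most $((1+\eps)OPT+2\eps n)/(1-\eps)$ in $G$. Since $OPT\le n$, this is $OPT+O(\eps n)$ for $\eps\le1/2$. Divide $\eps$ by a constant.
\end{proof}

\section{Lower Bound}

We prove the lower bound for the weakest version of the problem. Call an algorithm $(\eps,\delta)$-\emph{correct} if, for every unweighted graph $G$ on $n$ vertices, its output $H$ has the following properties.
\begin{enumerate}
\item[(L)] With probability at least $0.99$, $\Cut_H(U)\ge(1-\eps)\Cut_G(U)$ for all $U$.
\item[(U)] For each $U$, with probability at least $0.99$, $\Cut_H(U)\le(1+\eps)\Cut_G(U)+\delta|U|$.
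\end{enumerate}
The algorithm may also ask whether a given pair is an edge. Throughout this section, $0<\eps\le1/2$ and $0<\delta\le1$.

Given $k\le n/4$, the input consists of $N=\lfloor n/4k\rfloor$ copies of the gadget of \cite{Lee}, together with isolated vertices. Gadget $a$ has left vertices $(i,\pm1)$ and right vertices $(j,\pm1)$ for $i,j\in[k]$, and is described by signs $\sigma_{aij}$. For $s=\pm1$, the left vertex $(i,s)$ is joined to the right vertex $(j,s\sigma_{aij})$. This edge has position $j$ in the list of its left endpoint and position $i$ in the list of its right endpoint. The degrees are fixed, and any other query can be answered by revealing one sign.

We will take the signs to be independent and identically distributed. Let $\mathcal T$ consist of the algorithm's random bits and the revealed signs. Then $\mathcal T$ determines $H$. Given $\mathcal T$, the hidden signs are still independent and have their original distribution.

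The first lemma gives the term $n/\eps^2$, which already appears in \cite{Lee}. We include a proof that covers every $\delta\le1$.

\begin{lem}\label{lem:first}
If $20000\le k\le n/4$ and $\eps\sqrt k\le1/20$, then a correct algorithm needs more than $Nk^2/4$ queries.
\end{lem}

\begin{proof}
Suppose not, and take the signs to be uniform. For sign vectors $s=(s_{ai})$ and $t=(t_{aj})$, let $U_{s,t}$ consist of the left vertices $(i,s_{ai})$ and the right vertices $(j,t_{aj})$ of every gadget $a$. Then $|U_{s,t}|=2Nk$, and
\[
\Cut_G(U_{s,t})=\sum_{a,i,j}(1-\sigma_{aij}s_{ai}t_{aj})=\mu(s,t)-\sum_{a,j}h_{aj}t_{aj}\le2Nk^2.
\]
Here $h_{aj}$ is the sum of $\sigma_{aij}s_{ai}$ over those $i$ for which $\sigma_{aij}$ is hidden, and $\mu(s,t)$ is determined by $(\mathcal T,s,t)$. Put $\Delta(s,t)=\Cut_H(U_{s,t})-\mu(s,t)$.

Choose $s$ and $t$ uniformly and independently of everything else. Let $t'_{aj}=-\operatorname{sign}h_{aj}$, with ties broken at random. Given $(\mathcal T,s)$, the $h_{aj}$ are independent and symmetric, so $t'$ is also uniform. Hence $\Delta(s,t)$ and $\Delta(s,t')$ have the same distribution.

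The sum $\sum h_{aj}t_{aj}$ is centered and has variance at most $Nk^2$. By (U) and Chebyshev's inequality, with probability at least $0.98$,
\[
\Delta(s,t)\le10\sqrt Nk+2\eps Nk^2+2Nk.
\]
A sum of $u\le k$ uniform signs has expected absolute value at least $\sqrt{u/3}\ge u/\sqrt{3k}$. At least $3Nk^2/4$ signs are hidden. So, given $(\mathcal T,s)$, the sum $\sum|h_{aj}|$ has mean at least $0.4Nk^{3/2}$ and variance at most $Nk^2$. By (L) and Chebyshev's inequality, with probability at least $0.98$,
\[
\Delta(s,t')\ge0.4Nk^{3/2}-10\sqrt Nk-2\eps Nk^2.
\]
Together these force $0.4\le22/\sqrt k+4\eps\sqrt k$, which contradicts the hypotheses.
\end{proof}

The second lemma uses the fact that (L) must hold in all gadgets at once. It relies on Slud's inequality \cite{Slud}: if $p\le1/4$ and $j$ is an integer with $up\le j\le u$, then for a standard Gaussian $g$,
\[
\Pr[\mathrm{Bin}(u,p)\ge j]\ge\Pr\Big[g\ge\frac{j-up}{\sqrt{up(1-p)}}\Big].
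\]

\begin{lem}\label{lem:second}
There is a constant $C_0$ such that, if $n\eps\delta\ge C_0$, then a correct algorithm needs $\Omega(n\ln(n\eps\delta)/\eps\delta)$ queries.
\end{lem}

\begin{proof}
Put $M=n\eps\delta$, $c=1/3600$, $k=\lceil c\ln M/\eps\delta\rceil$, $p=\delta/(\eps k)$ and $\mu=pk^2$. Then $\eps\mu=\delta k$. If $C_0$ is large enough, then
\[
100\le c\ln M\le\eps^2\mu\le2c\ln M,\qquad p=\frac{\delta^2}{\eps^2\mu}\le\frac1{16},\qquad N\ge\sqrt M.
\]
Let each sign be $-1$ with probability $p$. It suffices to rule out an algorithm making at most $Nk^2/4$ queries, since $Nk^2/4\ge nk/32$.

Let $U_a$ consist of the $2k$ vertices of gadget $a$ with second coordinate $+1$. Then $\Cut_G(U_a)=2X_a$, where $X_a$ is the number of negative signs in the gadget. Let $u_a$ be the number of its hidden signs, and let $\bar X_a=\E[X_a\mid\mathcal T]$. Given $\mathcal T$, the differences $X_a-\bar X_a$ are independent and distributed as $\mathrm{Bin}(u_a,p)-u_ap$.

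Both $\bar X_a$ and $X_a-\bar X_a$ have variance at most $\mu$. By Chebyshev's inequality and (U), with probability at least $0.97$ we have
\[
\bar X_a\le2\mu,\qquad X_a\le\bar X_a+\eps\mu,\qquad\tfrac12\Cut_H(U_a)\le(1+\eps)X_a+\eps\mu.
\]
These imply
\begin{equation}\label{eq:open}
\bar X_a\le2\mu\qquad\text{and}\qquad\tfrac12\Cut_H(U_a)\le\bar X_a+4.5\eps\mu.
\end{equation}
Call gadget $a$ \emph{open} if (\ref{eq:open}) holds and $u_a\ge k^2/2$. This property is determined by $\mathcal T$. At least half of the gadgets have $u_a\ge k^2/2$. So, by Markov's inequality, at least $N/4$ gadgets are open with probability at least $0.88$.

If the event in (L) occurs, then every open gadget satisfies $(1-\eps)X_a\le\bar X_a+4.5\eps\mu$, and therefore $X_a-\bar X_a\le13\eps\mu$. Now apply Slud's inequality to an open gadget with $j=\lceil u_ap+14\eps\mu\rceil$. We have $j-u_ap\le15\eps\mu$, $j\le16u_ap\le u_a$ and $u_ap(1-p)\ge\mu/4$. For large $C_0$, this gives
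\[
\Pr[X_a-\bar X_a>13\eps\mu\mid\mathcal T]\ge\Pr[g\ge30\eps\sqrt\mu]\ge\Pr\big[g\ge\sqrt{(\ln M)/2}\big]\ge M^{-1/3}.
\]
By conditional independence, the event in (L) has probability at most
\[
0.12+(1-M^{-1/3})^{\sqrt M/4},
\]
which is less than $0.99$ for large $C_0$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:lower}
There is a constant $n_0$ such that, for all $n\ge n_0$, $0<\eps\le1/2$ and $0<\delta\le1$, every $(\eps,\delta)$-correct algorithm makes $\Omega(Q(n,\eps,\delta))$ queries in the worst case.
\end{thm}

\begin{proof}
A correct algorithm remains correct when $\eps$ or $\delta$ is increased. If $n\eps\delta<C_0$, increase them within their ranges until $n\eps\delta=C_0$, which is possible for $n\ge2C_0$. Lemma \ref{lem:second} then gives $\Omega(n^2)$.

If $n\eps\delta\ge C_0$, Lemma \ref{lem:second} gives $\Omega(n\ln(2+n\eps\delta)/\eps\delta)$. Let $k=\lfloor\min(n/4,1/(400\eps^2))\rfloor$. If $k\ge20000$, Lemma \ref{lem:first} also gives $\Omega(\min(n^2,n/\eps^2))$. Otherwise $\eps$ is bounded below by a constant, and this term is dominated by the previous one. The larger of the two bounds is $\Omega(Q)$.
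\end{proof}

\section*{Appendix}

The following bound is a routine use of the matrix Laplace transform method.

\begin{lem}\label{lem:rows}
Let $M$ have independent centered Gaussian rows with covariances $\Sigma_u$, where $\tr\Sigma_u\le\kappa$ for all $u$ and $\kappa>0$. Let $\Sigma=\sum_u\Sigma_u$. Then
\[
\E\|M\|^2\le3\|\Sigma\|+8\kappa\ln(1+\tr\Sigma/\kappa).
\]
\end{lem}

\begin{proof}
Let $s=1/(8\kappa)$. Let $h$ be row $u$, and let $\mu_i$ be the eigenvalues of $\Sigma_u$. Since $4s\sum_i\mu_i\le1/2$, we have
\[
\E e^{2s\|h\|^2}=\prod_i(1-4s\mu_i)^{-1/2}\le e^{1/2}.
\]
Also $e^{shh^T}\preceq I+se^{s\|h\|^2}hh^T$. For any $x$, the Cauchy--Schwarz inequality gives
\[
\E\big[e^{s\|h\|^2}\langle h,x\rangle^2\big]\le e^{1/4}\sqrt3\,x^T\Sigma_ux\le3x^T\Sigma_ux.
\]
Hence $\E e^{shh^T}\preceq I+3s\Sigma_u$, and so $\log\E e^{shh^T}\preceq3s\Sigma_u$. For independent symmetric matrices $A_u$, we have $\E\tr\exp(\sum_uA_u)\le\tr\exp(\sum_u\log\E e^{A_u})$ \cite[Lemma~3.5.1]{Tropp}. Therefore $\E\tr e^{sM^TM}\le\tr e^{3s\Sigma}$. Subtracting $\tr I$ from both sides gives
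\[
\E e^{s\|M\|^2}-1\le\tr(e^{3s\Sigma}-I)\le3s\,e^{3s\|\Sigma\|}\tr\Sigma.
\]
By Jensen's inequality, $s\,\E\|M\|^2\le3s\|\Sigma\|+\ln(1+3s\tr\Sigma)$, which proves the lemma.
\end{proof}

\end{document}
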